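\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\del}{\ensuremath{\Delta^1_1}}
\newcommand{\sig}{\ensuremath{\Sigma^1_1}}
\newcommand{\pii}{\ensuremath{\Pi^1_1}}
\newcommand{\om}{\ensuremath{\omega}}
\newcommand{\ca}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\N}{\ca{N}}
\newcommand{\KO}{\ca{O}}
\newcommand{\ck}{\omega_1^{\rm CK}}
\newcommand{\hless}{<_{\rm h}}
\newcommand{\hleq}{\leq_{\rm h}}
\newcommand{\heq}{=_{\rm h}}
\newcommand{\tleq}{\leq_{\rm T}}
\newcommand{\rel}{\trianglelefteq}
\newcommand{\set}[2]{\{#1 \mid #2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[Complete invariants for effective Borel isomorphism]{Complete invariants and intervals for effective Borel isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

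\begin{document}

\begin{abstract}
We classify the recursively presented metric spaces up to \del\ isomorphism: two spaces are isomorphic exactly when they have the same number of points in each hyperdegree, and \del\ embeddability is the pointwise comparison of these numbers. Gregoriades showed that the isomorphism classes contain infinite chains and antichains. We show that they are dense, and that every countable partial order embeds between any two strictly comparable classes. Embeddability is a complete \pii\ preorder above any space other than the Baire space, but this fails in some intervals. The classes form neither an upper nor a lower semilattice.
\end{abstract}

\maketitle

\section{\sc Introduction}

This article concerns the partial order of recursively presented metric spaces under \del\ embeddability. We first state the results and place them among earlier work, and then collect the notation and the standard theorems that the proofs use.

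\subsection{The problem and the results}
By a \emph{space} we mean an infinite recursively presented metric space. We write $\ca X\preceq\ca Y$ if there is a \del\ injection of \ca X into \ca Y, $\ca X\simeq\ca Y$ if there is a \del\ bijection, and $\ca X\prec\ca Y$ if $\ca X\preceq\ca Y$ and $\ca Y\not\preceq\ca X$. Every space lies between \om\ and the Baire space \N.

Gregoriades \cite{G} proved that between these two there are infinite ascending chains, descending chains and antichains. His examples have the form $\N^T=T\cup[T]$ for a recursive tree $T$. When $[T]$ is non-empty and has no \del\ member, $T$ is called a \emph{Kleene tree} and $\N^T$ a \emph{Kleene space}. He separates spaces by finding a hyperdegree which occurs in one and is missing from the other. This suggests two problems.\medskip

\emph{Do hyperdegrees account for every failure of embeddability? And do chains and antichains occur everywhere in the order?}\medskip

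Both answers are positive. For $x\in\N$ let
\[
m_{\ca X}(x)=\big|\set{y\in\ca X}{y\heq x}\big|\in\om\cup\{\infty\}
\]
be the \emph{multiplicity} of the hyperdegree of $x$ in \ca X. We denote Kleene's set of ordinal notations by \KO.

\begin{theorem}\label{A}
For all spaces \ca X and \ca Y the following are equivalent.
\begin{enumerate}
\item $\ca X\preceq\ca Y$.
\item $m_{\ca X}(x)\leq m_{\ca Y}(x)$ for all $x$.
\item $m_{\ca X}(x)\leq m_{\ca Y}(x)$ for all $x\hless\KO$.
\end{enumerate}
In particular $\ca X\simeq\ca Y$ if and only if $m_{\ca X}=m_{\ca Y}$.
\end{theorem}

So any bijection which preserves hyperdegrees, definable or not, can be replaced by a \del\ one. The next theorem has no hypothesis on the kind of spaces involved.

\begin{theorem}\label{B}
Whenever $\ca X\prec\ca Y$, every countable partial order embeds into the classes strictly between \ca X and \ca Y.
\end{theorem}

The relation $\preceq$ is \pii\ in the codes. In intervals which end at \N\ it is as complicated as a \pii\ preorder can be.

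\begin{theorem}\label{C}
Let $\ca X\prec\N$ and let $R$ be a \pii\ preorder on \om. There is a recursive sequence of Kleene trees $T_n$ such that $\ca X\prec\ca X\oplus\N^{T_n}\prec\N$ and, for all $n,m$,
\[
n\mathrel Rm\iff\ca X\oplus\N^{T_n}\preceq\ca X\oplus\N^{T_m}.
\]
\end{theorem}

One would like a common strengthening of the last two theorems, namely that every interval realizes every \pii\ preorder. This is false, by the second part of the following.

\begin{theorem}\label{D}
\textup{(1)} There are two Kleene spaces with no least upper bound and no greatest lower bound. There is a Kleene space \ca X with $\ca X\prec\ca X\oplus\ca X\preceq\ca X\times\ca X$.

\textup{(2)} There are spaces $\ca X\prec\ca Y$ such that the interval $[\ca X,\ca Y]$ is isomorphic to the countable atomless Boolean algebra. Moreover there is a \pii\ equivalence relation $\approx$ on \om\ such that no \del\ sequence of recursive trees $T_n$, with all $\N^{T_n}$ in this interval, satisfies $n\approx m\iff\N^{T_n}\simeq\N^{T_m}$.
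\end{theorem}

These results answer Questions 4, 5, 7, 12 and 21 of \cite{G}, and Corollary \ref{incomp} answers Question 13; see Section \ref{questions}. We use the numbering of the arXiv version of \cite{G}.

\subsection{Earlier work}
Apart from \cite{G}, the closest work is that of Fokina, Friedman and T\"ornquist \cite{FFT}. They embed the \del\ subsets of \om, under inclusion, into the degrees of \del\ equivalence relations between equality on \om\ and equality on the reals. Their construction already yields every countable partial order in the one interval $[\om,\N]$. It applies Barwise compactness to a theorem of Harrington, of which a full account is given by Harrington and Gerdes \cite{HG}. We use this method, in the form with Kreisel compactness given in \cite{G}, only for Theorem \ref{D}(2).

The division into two cases in Section \ref{counting} follows the pattern of the Glimm--Effros dichotomy, cf.\ \cite{HKL}, and uses the familiar device of refining a topology by countably many \del\ sets. Ditzen's effective form of Nadkarni's theorem, cf.\ \cite{KW}, is a result in a similar spirit for a fixed countable \del\ equivalence relation. Section \ref{self} adapts Rosser's comparison of witnesses to \pii\ norms. Theorem \ref{C} is an analogue of the universality theorems for recursively enumerable preorders of Montagna and Sorbi \cite{MS} and of Andrews and Sorbi \cite{AS}.

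\subsection{The basic notions}
We identify \om, finite products and countable sums of copies of \N\ with subsets of \N\ in the usual recursive way. We write $N_s$ for the set of $x\in\N$ which extend $s\in\om^{<\om}$. The symbols $\preceq$, $\simeq$ and $m_A$ apply also to \del\ sets $A\subseteq\N$, the injections being those with \del\ graph. Such injections preserve hyperdegrees and carry \del\ sets to \del\ sets in both directions. The Schr\"oder--Bernstein theorem holds for them.

Every space is \del\ isomorphic to a $\Pi^0_1$ set $A$ with $\om\preceq A$. Conversely, if $A$ is \del\ and $\om\preceq A$, then $A\simeq\om\oplus A$, and $A\simeq[T]$ for some recursive tree $T$. Hence $A\simeq\om\oplus[T]\simeq\N^T$. (See Sections 1 and 2 of \cite{G}.) We may therefore work with \del\ sets throughout.

\subsection{Theorems that we use}
The following facts can be found in \cite{M}, \cite{S} and \cite{G}.

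\begin{enumerate}
\item[(T1)] The relation $y\hleq x$ is \pii, and \pii\ is closed under the quantifier $\exists y\hleq x$. So for \del\ sets $A$ the relation $m_A(x)\geq k$ is \pii\ in $x$ and $k$. There is a partial function $\mathbf d(i,x)$ with \pii\ graph whose values, for fixed $x$, are exactly the $y\hleq x$ in \N.
\item[(T2)] The class \pii\ has norms, reduction and number uniformization. A function into \om\ with \del\ domain and \pii\ graph is \del.
\item[(T3)] Every \del\ set is the image of a $\Pi^0_1$ set under a recursive function which is injective on it.
\item[(T4)] Every non-empty \sig\ set has a member $x\hless\KO$ (Gandy), and it is uncountable if it has no \del\ member. If $\KO\not\hleq x$ then $\om_1^x=\ck$ (Spector).
\item[(T5)] (Kreisel compactness.) Let $S$ be \sig, and let $J\subseteq\om$ and $P$ be \pii. If $(\forall x\in S)(\exists e\in J)P(x,e)$, then the same holds with some \del\ subset of $J$ in place of $J$.
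\item[(T6)] (The strong Spector--Gandy theorem, \cite[Theorem 5.4]{G}.) For every \pii\ subset $P$ of \om\ or of \N\ there is a $\Pi^0_1$ set $P^*$ with
\[
P(x)\iff(\exists w\hleq x)P^*(x,w)\iff(\exists!w)P^*(x,w).
\]
\end{enumerate}

\section{\sc Counting points in hyperdegrees}\label{counting}

In this section we prove Theorem \ref{A}. Hyperarithmetical equivalence is not \del, so we replace it by a \del\ equivalence relation which is large enough for the counting inequality to survive. The classes of this relation then fall into two kinds. On the first kind we can match points one by one. The second kind contains enough perfect sets to make counting unnecessary.

\subsection{Fragments}
Fix the usual coding of the \del\ subsets of $\N^2$ by a \pii\ set of numbers, cf.\ \cite{HKL}. Let $I$ be the \pii\ set of codes of graphs of partial injections. For $e\in I$ let $\phi_e$ be the coded injection and $A_e$ its domain. The relations $\phi_e(x)=y$ and $x\in A_e$ are \del\ uniformly in $e\in I$, and every \del\ set is some $A_e$. In particular $A\preceq B$ is a \pii\ condition on $A$ and $B$ as they range over uniformly \del\ families. For $H\subseteq I$ put
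\[
[x]_H=\set{\phi_e(x)}{e\in H\ \&\ x\in A_e}.
\]

\begin{lemma}\label{cover}
Let $S$ be \sig\ and $B$ be \del. Suppose that $m_B(x)\geq k$ for all $x\in S$ with $x\hless\KO$. Then there is a \del\ set $H\subseteq I$ such that $|[x]_H\cap B|\geq k$ for all $x\in S$.
\end{lemma}

\begin{proof}
We first check that if $y\heq x\hless\KO$ then $y=\phi_e(x)$ for some $e\in I$. For suitable $i,j$ the pair $(x,y)$ belongs to
\[
G=\set{(u,v)}{\mathbf d(i,u)=v\ \&\ \mathbf d(j,v)=u},
\]
which is the \pii\ graph of a partial injection. Write $G$ as the set of pairs for which a tree, uniformly recursive in the pair, is well-founded. By (T4) the tree of $(x,y)$ has rank $\xi<\ck$. The pairs whose trees have rank at most $\xi$ form a \del\ subset of $G$ containing $(x,y)$, as required.

Now consider the set of $x\in S$ for which there are no $e_1,\dots,e_k\in I$ such that $\phi_{e_1}(x),\dots,\phi_{e_k}(x)$ are distinct members of $B$. It is \sig\ and has no member $\hless\KO$, so it is empty. Apply (T5) to the tuples $(e_1,\dots,e_k)$.
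\end{proof}

\begin{definition}\normalfont
A \del\ set $H\subseteq I$ is a \emph{fragment} if the families $\Phi=\set{\phi_e}{e\in H}$ and $\ca A=\set{A_e}{e\in H}$ satisfy the following.
\begin{enumerate}
\item[(F1)] $\Phi$ contains the identity of \N\ and is closed under inverses and composition.
\item[(F2)] \ca A is an algebra of subsets of \N\ which contains every $N_s$.
\item[(F3)] Every $A\in\ca A$ is the range of a continuous $\pi\in\Phi$ with closed domain.
\end{enumerate}
\end{definition}

If $H$ is a fragment, the sets $[x]_H$ are the classes of a \del\ equivalence relation. Also \ca A is closed under images and preimages by members of $\Phi$, since these are domains of compositions.

\begin{lemma}\label{reflect}
Let $\Theta(\bar e,H)$ be a \pii\ condition on finite sequences $\bar e$ from $I$ and sets $H\subseteq I$, which is preserved when $H$ is enlarged. Suppose that for every $\bar e$ some \del\ set $H\subseteq I$ satisfies $\Theta(\bar e,H)$. Then every finite subset of $I$ is contained in a fragment $H$ such that $\Theta(\bar e,H)$ holds for all $\bar e$ from $H$.
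\end{lemma}

\begin{proof}
Call $H'$ a \emph{successor} of $H$ if $H\subseteq H'\subseteq I$, $\Theta(\bar e,H')$ holds for all $\bar e$ from $H$, and $H'$ contains codes for
\begin{itemize}
\item the identity maps of the sets $N_s$;
\item the maps $\phi_e^{-1}$ and $\phi_e\circ\phi_{e'}$, and the identity maps of $\N\setminus A_e$ and $A_e\cap A_{e'}$, for $e,e'\in H$;
\item a continuous injection with closed domain and range $A_e$, for $e\in H$.
\end{itemize}
This is a \pii\ relation. For the last item, note that $\phi_c$ is continuous with closed domain exactly when, for every sequence $(x_n)$ in $A_c$ with a limit $x$, we have $x\in A_c$ and $\phi_c(x_n)\to\phi_c(x)$.

Let $H$ be \del. The definition is then a \del\ list of \pii\ demands on $H'$, and each demand is met by a \del\ subset of $I$, by the hypothesis and (T3). Using (T2), choose indices for such subsets by a \del\ function. Their union, together with $H$, is a \del\ successor of $H$.

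Now uniformize the successor relation on the indices of \del\ subsets of \om, and iterate it from the given finite set. The resulting sequence of indices has \pii\ graph, so it is \del. The union of the sets which it indexes is the required fragment.
\end{proof}

\subsection{Discrete and diffuse points}
Fix a fragment $H$ and write $[x]$ for $[x]_H$.

\begin{definition}\normalfont
A point $x$ is \emph{discrete} if $|A\cap[x]|=1$ for some $A\in\ca A$, and \emph{diffuse} otherwise. We let $Z$ be the set of diffuse points. The \emph{type} of $x$ is $t(x)=\set{e\in H}{A_e\cap[x]\neq\emptyset}$.
\end{definition}

The function $t$ is \del\ and constant on classes. A point $x$ is diffuse exactly when for every $A\in\ca A$ which meets $[x]$ there are incompatible $s,s'$ such that $A\cap N_s$ and $A\cap N_{s'}$ both meet $[x]$. Hence $Z$ is \del, and membership in $Z$ depends only on the type. If $x$ is discrete we can arrange $A\cap[x]=\{x\}$, by replacing $A$ with a preimage under a member of $\Phi$.

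\begin{lemma}\label{cylinder}
Let $B\in\ca A$ and $Z_B=\set{x\in Z}{[x]\cap B\neq\emptyset}$. Then
\[
Z_B\times\N\preceq B\cap Z.
\]
\end{lemma}

\begin{proof}
Let $A^0,A^1,\dots$ list \ca A in the order of the codes in $H$. By (T2) we can fix \del\ functions on $H$ which perform on codes the Boolean operations, images and preimages, and the choice of $\pi$ in (F3). Below, ``first'' refers to the order of codes.

Given $x\in Z_B$, call a member of \ca A \emph{large} if it meets $[x]$. We define large sets $B_u$ for $u\in2^{<\om}$, starting with $B_\emptyset=B$. Let $\pi_u$ be the map onto $B_u$ given by (F3). Suppose that $B_u$ is defined and that $u$ has length $n$. We shrink $B_u$ in three steps.
\begin{enumerate}
\item[(a)] If $A^n$ is large, intersect with $\phi^{-1}[A^n]$ for the first $\phi\in\Phi$ that leaves the set large. There is such a $\phi$, because any point of $[x]$ can be moved to any other. If $A^n$ is not large, remove $A^n$.
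\item[(b)] For each $v\sqsubseteq u$ in turn, intersect with $\pi_v[N_s]$ for the first $s\in\om^n$ that leaves the set large. This is possible because these images cover $B_v$.
\item[(c)] Take the first pair of incompatible $s_0,s_1$ such that the intersections with $N_{s_0}$ and $N_{s_1}$ are both large. It exists because $x$ is diffuse. These intersections are $B_{u0}$ and $B_{u1}$.
\end{enumerate}
The codes of the sets $B_u$ depend only on $t(x)$. They are uniformly recursive in $t(x)$ together with a fixed \del\ real.

Let $\gamma\in2^\om$ and choose any points $y_n\in B_{\gamma\upharpoonright n}$. For every $v\sqsubseteq\gamma$, step (b) shows that a tail of the sequence $\pi_v^{-1}(y_n)$ is defined and Cauchy. It converges in the closed domain of $\pi_v$, so $(y_n)$ converges to a point of $B_v$. Since the $y_n$ were arbitrary, $\bigcap_nB_{\gamma\upharpoonright n}$ consists of exactly one point $h(x,\gamma)$. The function $h$ has \del\ graph.

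We claim that $y=h(x,\gamma)$ has the same type as $x$. If $A\in\ca A$ is large then $[y]$ meets $A$, by (a). If $A$ is not large, then no $\phi^{-1}[A]$ with $\phi\in\Phi$ is large. Each of these sets is removed at some stage, so $[y]$ misses $A$. This proves the claim, and in particular $y\in B\cap Z$.

Consequently $h(x,\gamma)$ determines $t(x)$, hence the system $(B_u)$, and hence $\gamma$ by (c). If $j:\N^2\to2^\om$ is a recursive injection, then
\[
(x,z)\mapsto h(x,j(x,z))
\]
is a \del\ injection of $Z_B\times\N$ into $B\cap Z$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{A}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Let $A,B$ be \del\ sets with $m_A(x)\leq m_B(x)$ for all $x\hless\KO$. Let $\Theta(e_1,\dots,e_k,H)$ say:
\begin{quote}
for all $x$, if $\phi_{e_1}(x),\dots,\phi_{e_k}(x)$ are distinct members of $A$, then $|[x]_H\cap B|\geq k$.
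\end{quote}
The $x$ which satisfy the premise form a \del\ set on which $m_A\geq k$. By Lemma \ref{cover} the hypothesis of Lemma \ref{reflect} holds. We obtain a fragment $H$ with $A,B\in\ca A$ and
\begin{equation}\label{ineq}
|[x]\cap A|\leq|[x]\cap B|\qquad\text{for all }x.
\end{equation}

For discrete $x$ take the least $e\in H$ such that $A_e\cap[x]$ is a singleton, and let $r(x)$ be its element. Order the points $y\in[x]$ by the least $e\in H$ with $\phi_e(r(x))=y$. This order depends only on $[x]$ and has type at most \om. By \eqref{ineq} we can send the $n$-th point of $[x]\cap A$ to the $n$-th point of $[x]\cap B$. Quantifiers over $[x]$ are quantifiers over $H$, so this defines a \del\ injection of $A\setminus Z$ into $B\setminus Z$.

By \eqref{ineq} again, $A\cap Z\subseteq Z_B$. So $A\cap Z\preceq B\cap Z$ by Lemma \ref{cylinder}. The union of the two injections shows that $A\preceq B$.
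\end{proof}

Multiplicities add under sums. So Theorem \ref{A} gives, for instance, the cancellation law that $\ca X\oplus\ca X\simeq\ca Y\oplus\ca Y$ implies $\ca X\simeq\ca Y$.

\section{\sc Self-referential spaces}\label{self}

Here we prove Theorem \ref{C}. We build sets which would refute any unwanted embedding between them, should one appear. Since the existence of an embedding is a \pii\ event, the recursion theorem makes this possible.

\subsection{A fixed point lemma}
Let $(U^e_i)_{i\in\om}$, for $e\in\om$, be the standard enumeration of the uniformly $\Pi^0_1$ sequences of subsets of \N.

\begin{lemma}\label{fix}
For all disjoint \pii\ sets $P_0,P_1\subseteq\om^2$ there is an $e$ such that for all $i$:
\begin{enumerate}
\item[(a)] if $P_0(e,i)$ then $U^e_i$ is empty;
\item[(b)] if $P_1(e,i)$ then $U^e_i$ is a singleton, whose member is therefore \del;
\item[(c)] if $\neg P_1(e,i)$ then $U^e_i$ has no \del\ member.
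\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ range over pairs $(e,i)$. By (T6) there are uniformly $\Pi^0_1$ sets $S_n$ which are singletons when $P_1(n)$ holds and have no \del\ member otherwise. For $j=0,1$ choose uniformly recursive linear orderings $L^j_n$ such that $L^j_n$ is a well-ordering exactly when $P_j(n)$ holds. Let $M_n$ be the set of graphs of isomorphisms $f$ from an initial segment of $L^1_n$ onto an initial segment of $L^0_n$ such that either $f$ is total, or the complement of its range is non-empty and has no least element. These sets are uniformly arithmetical.

If $P_0(n)$ holds, then $L^0_n$ is a well-ordering and $L^1_n$ is not, so $M_n$ is empty. Suppose that $P_1(n)$ holds, so that $L^1_n$ is a well-ordering and $L^0_n$ is not. The largest isomorphism between initial segments is either total or onto the well-founded part of $L^0_n$, so it belongs to $M_n$. Any other one is a proper restriction of it, and does not belong to $M_n$. Thus the sets $S_n\times M_n$ have the properties (a)--(c).

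Applying (T3) to $\bigoplus_n(S_n\times M_n)$ gives uniformly $\Pi^0_1$ sets $W_n$ which are mapped recursively and bijectively onto $S_n\times M_n$. They have the same three properties. By the recursion theorem there is an $e$ with $U^e_i=W_{(e,i)}$ for all $i$.
\end{proof}

\begin{corollary}\label{incomp}
Every space \ca X with $\om\prec\ca X\prec\N$ is incomparable with some Kleene space.
\end{corollary}

\begin{proof}
Put $Y^e=\om\oplus(\N\times U^e_0)$. Reduce the \pii\ conditions $\ca X\preceq Y^e$ and $Y^e\preceq\ca X$ to disjoint conditions $P_0$ and $P_1$ respectively, not depending on $i$. Let $e$ be given by Lemma \ref{fix}. If $P_0$ holds then $\ca X\preceq\om$, and if $P_1$ holds then $\N\preceq\ca X$. So neither holds, and $Y^e$ is incomparable with \ca X. It follows that $U^e_0$ is non-empty, and by (c) it has no \del\ member.
\end{proof}

\subsection{Realizing \pii\ preorders}
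We prove a general statement, since a second instance of it is needed in the next section.

\begin{lemma}\label{universal}
Let $\rel$ be a relation between $\Pi^0_1$ sets which is \pii\ in their indices. Assume that
\begin{enumerate}
\item[(i)] $V\preceq V'$ implies $V\rel V'$;
\item[(ii)] $V\rel\emptyset$ fails whenever $V$ has a \del\ member.
\end{enumerate}
Then for every \pii\ preorder $R$ on \om\ there are uniformly $\Pi^0_1$ sets $V_n$, non-empty and without \del\ members, such that $n\mathrel Rm\iff V_n\rel V_m$.
\end{lemma}

\begin{proof}
We let the lower index of $U^e$ range over the disjoint union of \om\ and $\om^2$. A \emph{path} from $n$ to $m$ is a sequence $(n_0,\dots,n_k)$ with $k\geq0$, $n_0=n$ and $n_k=m$. Define
\[
V^e_m=\bigoplus_{(n_0,\dots,n_k)}U^e_{n_0}\times U^e_{(n_0,n_1)}\times\dots\times U^e_{(n_{k-1},n_k)},
\]
where the sum is over all paths ending at $m$. Put
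\[
Q(e,n,m)\iff V^e_n\rel V^e_m.
\]
Let $\rho$ be a \pii\ norm on the disjoint union of $Q$ and $R$, with value $\infty$ outside it. Call $(e,n,m)\in Q$ \emph{premature} if there is no path from $n$ to $m$ all of whose steps satisfy $\rho(n_j,n_{j+1})<\rho(e,n,m)$. This property is \del\ uniformly for $(e,n,m)\in Q$.

If $e$ has a premature triple, let $(e,n_e,m_e)$ be one of least norm $\theta_e$, with ties broken lexicographically. Otherwise put $\theta_e=\infty$. Define
\begin{align*}
P_1(e,n)&\iff\theta_e<\infty\ \&\ n=n_e,\\
P_0(e,n)&\iff\theta_e<\infty\ \&\ n\neq n_e,\\
P_1(e,(i,j))&\iff\rho(i,j)<\theta_e,\\
P_0(e,(i,j))&\iff\theta_e<\infty\ \&\ \rho(i,j)\geq\theta_e.
\end{align*}
These sets are disjoint, and they are \pii. Indeed ``$\theta_e<\infty$ and $(n_e,m_e)=(n,m)$'' says that $(e,n,m)\in Q$, followed by a condition on elements of norm at most $\rho(e,n,m)$. Likewise $\rho(i,j)<\theta_e$ says that $i\mathrel Rj$ and that no triple $(e,n,m)$ of norm at most $\rho(i,j)$ is premature. Fix $e$ as in Lemma \ref{fix} and write $V_n=V^e_n$.

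Suppose that $\theta_e<\infty$. Then $V_{n_e}$ has a \del\ member, coming from the path $(n_e)$. A non-empty summand of $V_{m_e}$ would come from a path which starts at $n_e$ and has all its steps of norm less than $\theta_e$. There is no such path, so $V_{m_e}=\emptyset$. But $Q(e,n_e,m_e)$ holds, which contradicts (ii).

So $\theta_e=\infty$. No triple is premature, and since $R$ is a preorder, $V_n\rel V_m$ implies $n\mathrel Rm$. Conversely, if $n\mathrel Rm$ then $U^e_{(n,m)}=\{u\}$ for a \del\ point $u$. Appending $m$ to the path and $u$ to the tuple shows that $V_n\preceq V_m$, so $V_n\rel V_m$ by (i).

No $U^e_n$ with $n\in\om$ has a \del\ member, and hence no $V_n$ has one. To make the $V_n$ non-empty, first add to $R$ a new element $\bot$ strictly below all the others. Then $V_n\rel V_\bot$ fails, so $V_n\neq\emptyset$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
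Define
\[
V\rel V'\iff\ca X\oplus(\N\times V)\preceq\ca X\oplus(\N\times V').
\]
Condition (i) is clear, and (ii) holds because $\N\not\preceq\ca X$. Add to $R$ new strictly least and strictly greatest elements, and apply Lemma \ref{universal}. Take uniformly recursive trees with $[T_n]=\N\times V_n$. These are Kleene trees, and $\ca X\oplus\N^{T_n}\simeq\ca X\oplus[T_n]$. The two new elements give the strict inequalities.
\end{proof}

\section{\sc Chains and antichains in every interval}

We now prove Theorem \ref{B}. The sets of the preceding section need not fit below a given space. The division into discrete and diffuse points shows that either they do fit, or we can separate hyperdegrees without them. Call a set \emph{invariant} if it is closed under $\heq$.

\begin{lemma}\label{split}
Let $D$ be \del, and let $K$ be an invariant \sig\ set which meets $D$ and has no \del\ member. Then there are \del\ sets $D_0,D_1\subseteq D$ and points $x_i\in K\cap D_i$ such that $m_{D_{1-i}}(x_i)=0$ for $i=0,1$.
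\end{lemma}

\begin{proof}
Suppose not. Then for all \del\ sets $D_0,D_1\subseteq D$ there is an $i$ such that $m_{D_{1-i}}\geq1$ on $K\cap D_i$. Consider the following condition on $e_0,e_1$ and $H$, where $D_i=D\cap A_{e_i}$:
\begin{equation}\label{compare}
(\exists i<2)(\forall x\in K\cap D_i)\big[\,[x]_H\cap D_{1-i}\neq\emptyset\,\big].
\end{equation}
It is \pii\ because $K$ is \sig. By Lemmas \ref{cover} and \ref{reflect} there is a fragment $H$ with $D\in\ca A$ such that \eqref{compare} holds for all subsets $D_0,D_1$ of $D$ in \ca A.

\emph{Case 1: every point of $K\cap D$ is discrete.} Each such $x$ has an $A\in\ca A$ with $A\cap[x]=\{x\}$. The set $K\cap D$ is uncountable by (T4), so the same $A$ serves for two distinct points $x_0,x_1$ of it. Choose incompatible $s_i\sqsubseteq x_i$ and put $D_i=D\cap A\cap N_{s_i}$. Then $x_i\in K\cap D_i$ and $[x_i]\cap D_{1-i}=\emptyset$ for both $i$. This contradicts \eqref{compare}.

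\emph{Case 2: the set $C=D\cap Z$ meets $K$.} By Lemma \ref{cylinder} there is a \del\ injection $g:C\times\N\to D$. Define
\[
V\rel V'\iff(\forall z\in K\cap(C\times V))\ m_{C\times V'}(z)\geq1.
\]
This relation is \pii\ and satisfies (i) of Lemma \ref{universal}. It satisfies (ii) because $(c,v)\in K$ whenever $c\in K$ and $v$ is \del. That lemma, with equality as $R$, gives $\rel$-incomparable sets $V_0,V_1$. Since $g$ preserves hyperdegrees and $K$ is invariant, the sets $D_i=g[C\times V_i]$ satisfy the conclusion, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may represent the two spaces by \del\ sets $X$ and $X\oplus D$. Put
\[
K=\set{x}{m_X(x)<\infty}.
\]
This set is invariant and \sig, and it has no \del\ member since $\om\preceq X$. As $X\oplus D\not\preceq X$, Theorem \ref{A} gives an $x$ with $m_X(x)<m_X(x)+m_D(x)$. Hence $K$ meets $D$.

We define pairs $(D_u,K_u)$ for $u\in2^{<\om}$, each satisfying the hypothesis of Lemma \ref{split}. Start with $(D,K)$. Given $(D_u,K_u)$, let $D_{u0},D_{u1}$ be the sets provided by that lemma, and put
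\[
K_{ui}=\set{x\in K_u}{m_{D_{u(1-i)}}(x)=0}.
\]
Then $K_{ui}$ is invariant and \sig, and it meets $D_{ui}$. If $u$ and $v$ are incompatible, then $m_{D_v}=0$ on $K_u$.

For a clopen set $O\subseteq2^\om$ let $D(O)$ be the union of the $D_u$ with $N_u\cap2^\om\subseteq O$. Only the finitely many minimal such $u$ matter, so $D(O)$ is \del. If $O\subseteq O'$ then $D(O)\subseteq D(O')$. If $O\not\subseteq O'$, choose $u$ with $N_u\cap2^\om\subseteq O\setminus O'$ and choose $x\in K_u\cap D_u$. Then
\[
m_{X\oplus D(O')}(x)=m_X(x)<m_{X\oplus D(O)}(x),
\]
so $X\oplus D(O)\not\preceq X\oplus D(O')$.

Thus $O\mapsto X\oplus D(O)$ is an order embedding of the countable atomless Boolean algebra into the interval. Every countable partial order embeds into this algebra, and adding two new end points beforehand makes the image avoid $0$ and $1$.
\end{proof}

\section{\sc Hyperdegrees of multiplicity one}

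This section contains the proof of Theorem \ref{D}. Both parts use a $\Pi^0_1$ set $D$ without \del\ members, together with the \sig\ set
\[
K(D)=\set{x\in D}{(\forall y\hleq x)[y\in D\rightarrow y=x]}.
\]
Clearly $m_D=1$ on $K(D)$. For a \pii\ set $P\subseteq D$ take $P^*\subseteq D\times\N$ as in (T6). Then
\begin{equation}\label{trace}
m_{P^*}\geq1\text{ on }P,\qquad m_{P^*}=1\text{ on }K(D)\cap P,\qquad m_{P^*}=0\text{ on }K(D)\setminus P.
\end{equation}
Indeed, if $x\in P$ then its unique witness $w$ satisfies $(x,w)\heq x$. And if $x\in K(D)$, $(y,w)\in P^*$ and $(y,w)\heq x$, then $y=x$ and $w\hleq x$, so $x\in P$ and $w$ is its witness.

\subsection{Joins and meets}

\begin{lemma}\label{many}
There is a $\Pi^0_1$ set $D$ without \del\ members such that for every $n$ some $x\in K(D)$ has $x(0)=n$.
\end{lemma}

\begin{proof}
Let $D^e=\set{(n)^\frown x}{n\in\om\ \&\ x\in U^e_n}$. Let $Q(e,n)$ be the \pii\ statement that no $x\in K(D^e)$ has $x(0)=n$. Let $P_1$ uniformize $Q$ in the variable $n$, and let $P_0(e,n)$ say that $P_1(e,n')$ holds for some $n'\neq n$. Take $e$ from Lemma \ref{fix}. If $P_1(e,n)$ held, then $D^e$ would be a singleton $\{x\}$ with $x(0)=n$, contradicting $Q(e,n)$. So $P_1(e,n)$, and hence $Q(e,n)$, fails for every $n$. The set $D=D^e$ is as required.
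\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\textup{(1)}]
Take $D$ from Lemma \ref{many}. Put $K=K(D)$, $D_n=\set{x\in D}{x(0)=n}$ and $P=\bigcup_{n\in\KO}D_n$. There is no \del\ set $B$ with $B\cap K=P\cap K$. Otherwise
\[
n\in\KO\iff(\exists x)[x\in B\cap K\ \&\ x(0)=n],
\]
and \KO\ would be \sig.

Consider the Kleene spaces $X=\om\oplus D$ and $Y=\om\oplus P^*$. For $n\in\KO$ the projection is a bijection of $P^*\cap(D_n\times\N)$ onto $D_n$.

Suppose that $M$ is a greatest lower bound of $X$ and $Y$. We may assume that $M\subseteq X$. For $n\in\KO$ the space $\om\oplus D_n$ is a lower bound, so $m_M\geq1$ on $P$. Since $m_X=1$ on $K$, it follows that $P\cap K\subseteq M$. From $M\preceq Y$ and \eqref{trace} we get $M\cap K\subseteq P$. Thus $B=M\cap D$ is a set of the kind just excluded.

Suppose that $J$ is a least upper bound, with \del\ injections $f:X\to J$ and $g:Y\to J$. For $n\in\KO$ the space
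\[
X\oplus\big(P^*\setminus(D_n\times\N)\big)
\]
is an upper bound, and it has multiplicity $1$ on $K\cap D_n$. Hence $m_J=1$ on $K\cap P$. Let $B=\set{x\in D}{f(x)\in g[Y]}$. If $x\in K\cap P$ has witness $w$, then $f(x)$ and $g(x,w)$ both have the hyperdegree of $x$. So they are equal and $x\in B$. If $x\in K\setminus P$ then $m_Y(x)=0$, so $x\notin B$. This is the same contradiction.

Finally, $X\prec X\oplus X$ because $m_X=1$ on the non-empty set $K$, and $X\oplus X\preceq X\times X$ because $X$ has two \del\ points.
\end{proof}

\subsection{A Boolean interval}
We use the following case of Harrington's theorem. It is obtained by applying the standard version of the main theorem of \cite{HG} to a tree with exactly one infinite branch. Here $x^{(\beta)}$ is the $\beta$-th Turing jump of $x$, whose Turing degree does not depend on the notation for $\beta$.

\begin{theorem}[Harrington, cf.\ \cite{HG}]\label{harr}
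For every $\alpha<\ck$ there is a $\Pi^0_1$ singleton $\{x\}\subseteq\N$ such that for all $\beta<\alpha$,
\begin{equation}\label{low}
x\not\tleq0^{(\beta)}\qquad\text{and}\qquad0^{(\beta+1)}\not\tleq x^{(\beta)}.
\end{equation}
\end{theorem}

\begin{lemma}\label{weak}
There are a $\Pi^0_1$ set $D$ without \del\ members and a non-empty \sig\ set $K\subseteq K(D)$ with the following property. If $x\in K$ and $y\hleq x$, then some \del\ subset of \om\ is not recursive in $y$.
\end{lemma}

\begin{proof}
The set of pairs $(e,x)$ with $x\in K(U^e_0)$ is \sig, and condition \eqref{low} is \del\ uniformly in a notation for $\beta$. Suppose that for each of these pairs \eqref{low} failed at some $\beta<\ck$. By (T5) and boundedness, we could always find such a $\beta$ below a fixed recursive ordinal. This contradicts Theorem \ref{harr}. So for some $D=U^e_0$ the \sig\ set
\[
K=\set{x\in K(D)}{\eqref{low}\text{ holds for all }\beta<\ck}
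\]
is non-empty.

Let $x\in K$. Then $x$ is not \del, and it is the only member of $D$ in $\del(x)$, so $D$ has no \del\ member. In particular $D$ is not a singleton. By (T4), applied to two disjoint basic pieces of $D$, it has two members hyperarithmetical in \KO. Hence $\KO\not\hleq x$ and $\om_1^x=\ck$. Every $y\hleq x$ is therefore recursive in $x^{(\beta)}$ for some $\beta<\ck$, and then $0^{(\beta+1)}\not\tleq y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\textup{(2)}]
Take $D$ and $K$ from Lemma \ref{weak}, and put
\[
X=\om\oplus\big(\om\times(D\setminus K)^*\big),\qquad Y=X\oplus D.
\]
By \eqref{trace} we have $m_X=\infty$ on $D\setminus K$, while $m_X=0$ and $m_D=1$ on $K$. So Theorem \ref{A} gives, for \del\ sets $B,B'\subseteq D$,
\begin{equation}\label{bool}
X\oplus B\preceq X\oplus B'\iff B\cap K\subseteq B'\cap K.
\end{equation}

Let $X\preceq W$, let $f:W\to Y$ be a \del\ injection, and put $B=f[W]\cap D$. Then $W\preceq X\oplus B$. At every hyperdegree we have $m_B=0$, or $m_X=0$, or $m_X=\infty$. Therefore
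\[
m_X+m_B=\max(m_X,m_B)\leq m_W,
\]
and $W\simeq X\oplus B$ by Theorem \ref{A}. Thus $[X,Y]$ is isomorphic to the countable Boolean algebra of all sets $B\cap K$ with $B$ in \del. This algebra is non-trivial, and it is atomless because each non-empty $B\cap K$ is uncountable by (T4).

For the last assertion let
\[
E_j=\set{\langle i,n\rangle}{\mathbf d(i,0)\text{ is defined and }\mathbf d(i,0)(n)=j}\qquad(j=0,1),
\]
where $0$ is the constant zero sequence. These are disjoint non-empty \pii\ sets, and any set which separates them computes every \del\ subset of \om. Let $\approx$ be the \pii\ equivalence relation whose classes are $E_0$, $E_1$ and singletons.

Suppose that a sequence $(T_n)$ as in the statement exists. By (T2) we can choose a \del\ sequence of codes for injections of $\om\oplus[T_n]$ into $Y$. This gives uniformly \del\ sets $B_n\subseteq D$ with $\N^{T_n}\simeq X\oplus B_n$. By \eqref{bool}, the set $B_n\cap K$ is constant for $n\in E_0$ and constant for $n\in E_1$, and the two values differ. Choose $x\in K$ which belongs to exactly one of them. Then $\set{n}{x\in B_n}$ is $\del(x)$ and separates $E_0$ and $E_1$. This contradicts Lemma \ref{weak}.
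\end{proof}

\section{\sc Questions and consequences}\label{questions}

We record what the theorems say about the questions of \cite{G}. Recall from \cite[Corollary 3.4]{G} that an uncountable space below a Kleene space is \del\ isomorphic to a Kleene space.

By Theorem \ref{B} there is no minimal uncountable space (Question 4). The Kleene spaces are dense and contain a copy of the rationals (Question 7). Every Kleene space lies above two incomparable Kleene spaces, by Theorem \ref{B}, and below two such spaces, by Theorem \ref{C} (Question 5). Theorem \ref{D}(1) answers Question 12 and its two variants negatively.

Taking $\ca X=\om$ in Theorem \ref{C} shows that \del\ isomorphism is a complete \pii\ equivalence relation, even on Kleene spaces and under recursive reductions (Question 21). The same is true of the Spector--Gandy spaces of \cite{G}, since they are strictly below \N\ and are closed under sums with Kleene spaces.

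We have not decided Question 3 of \cite{G}, which asks whether every uncountable space lies above a Kleene space. Our results also leave the following open. The recursion in the proof of Theorem \ref{B} makes no claim of uniformity, and Theorem \ref{D}(2) limits how much uniformity is possible.

\begin{question}
If $\ca X\prec\ca Y$, is there a recursive sequence of trees whose spaces form an infinite antichain between \ca X and \ca Y?
\end{question}

\begin{question}
For which intervals does every \pii\ preorder have a recursive realization?
\end{question}

\end{document}
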